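\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbb F}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\begin{document}

\title[The Humphreys--Verma Conjecture for $G_2$]{On the Humphreys--Verma Conjecture for $G_2$ in characteristic $2$, via the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the simple algebraic group of type $G_2$ in characteristic $2$, and let $Q_1(0)$ be the injective hull of the trivial module for its first Frobenius kernel. A theorem of Donkin and Geranios states that $Q_1(0)$ is the restriction of a $G$-subquotient of the tilting module $T(2,2)$. This was the last case of the Humphreys--Verma Conjecture in rank $2$. We give a short proof of their theorem. Half of the Casimir element can be reduced modulo $2$, and it yields an explicit complex $T(2,1)\to T(2,2)\to T(2,1)$ whose homology restricts to $Q_1(0)$. We also show that the epimorphism $T(2,2)\to T(2,1)$ is unique up to an automorphism of $T(2,2)$.
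\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $\F$ of characteristic $p>0$ and a semisimple, simply connected group $G$ over $\F$, and let $G_1$ be the kernel of its Frobenius morphism. A $G$-module which restricts to a given $G_1$-module is called a $G$-structure on it. The simple $G_1$-modules have $G$-structures, namely the simple $G$-modules $L(\lambda)$ with $\lambda$ restricted. The Humphreys--Verma Conjecture \cite{HV} predicts that their injective hulls $Q_1(\lambda)$ have $G$-structures too.

Jantzen \cite{J2} proved this for $p\geq 2h-2$, where $h$ is the Coxeter number, and Donkin \cite{Don} conjectured that an indecomposable tilting module always provides the $G$-structure. Bendel, Nakano, Pillen and Sobaje settled Donkin's conjecture in rank $2$ (see \cite{BNPS1} and the survey \cite[\S3.1]{BNPS4}). It holds except for the module $Q_1(0)$ in type $G_2$ with $p=2$, where it fails \cite{BNPS2}. They noted that a $G$-structure on this module might still occur as a subquotient of the tensor square of the Steinberg module $\St$.

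Such a subquotient was found by Donkin and Geranios \cite[Theorem 7.4]{DG}. It is $N/V$, where $N$ is the kernel of an epimorphism $T(2,2)\to T(2,1)$ and $V\subseteq N$ is a copy of $T(2,1)$. Their argument uses $G_1$-cohomology, a table of extensions between simple modules, and the submodule structure of several induced modules. It obtains the epimorphism from a dimension count, and builds $V$ step by step along a Weyl filtration.\footnote{One step there appears to need a further argument. At the end of the proof of \cite[Proposition 7.2]{DG} (June 2026 version), the kernel of the induced map $D/V_i\to E/E_i$ is taken to be $N/V_i$. In the notation of that proof the kernel is $\pi^{-1}(E_i)/V_i$, which is larger when $i>0$. Our proof does not pass through this step, and it confirms \cite[Proposition 7.3 and Theorem 7.4]{DG} as stated.}

The aim of this paper is to prove their theorem by writing the two maps down. Let $L=L(1,0)$ and let $\g$ be the Lie algebra of $G$, with dual bases $(y_i)$ and $(y^i)$. Then $T(2,1)=L\otimes\St$, and $T(2,2)$ is a summand of $L\otimes\g\otimes\St$. The maps are
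\[
\phi(x\otimes v)=\sum_{i,j}y_ix\otimes[y_j,y^i]\otimes y^jv,
\qquad
\psi(x\otimes y\otimes v)=yx\otimes v.
\]
The map $\phi$ factors through the Casimir tensor in two ways. One factorization shows that $\phi$ lands in the required summand, and the other shows that $\psi\phi=0$. Splitting a tensor product by means of the Casimir tensor is a classical device (see for instance \cite{K}), and the shape $N/V$ of the answer is taken from \cite{DG}. We use no result of \cite{DG}.

Section~\ref{sec:prel} introduces the Casimir operator in characteristic $2$ and three tilting modules. In Section~\ref{sec:complex} we construct $\phi$ and $\psi$, which already gives a $G$-structure on $Q_1(0)$. In Section~\ref{sec:epi} we identify the middle term of the complex with $T(2,2)$ and determine all its epimorphisms onto $T(2,1)$. Only there do we use the counterexample of \cite{BNPS2}. The main theorem is deduced in Section~\ref{sec:HV}.

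\section{Preliminaries}\label{sec:prel}

Henceforth $G$ has type $G_2$ and $p=2$. Modules are finite dimensional, and \cite{J1} is our reference for the general theory. The simple roots are $\alpha$ (short) and $\beta$ (long), and $(a,b)$ denotes the weight $a\omega_\alpha+b\omega_\beta$. The simple, induced and indecomposable tilting modules of highest weight $\lambda$ are $L(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$, and $\chi(\lambda)=\ch\nabla(\lambda)$. Simple modules and tilting modules are self-dual. Tensor products of modules with a good filtration have a good filtration, and so do direct summands. Injective $G_1$-modules are projective, and $Q_1(\lambda)$ has both head and socle $L(\lambda)$.

The restricted simple modules are
\[
\F=L(0,0),\qquad L=L(1,0),\qquad \g=L(0,1),\qquad \St=L(1,1),
\]
of dimensions $1$, $6$, $14$ and $64$. The weights of $L$ are the six short roots, and $\nabla(1,0)/L\cong\F$. The adjoint module $\g$ and the Steinberg module $\St$ are tilting, and $\St|_{G_1}=Q_1(1,1)$.

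Take a Chevalley basis $X_\gamma,H_\alpha,H_\beta$, and put $d_\gamma=1$ for long roots and $d_\gamma=3$ for short roots. In characteristic $0$ the Lie algebra has an invariant symmetric form with
\[
(X_\gamma,X_{-\gamma})=d_\gamma,\quad (H_\alpha,H_\alpha)=6,\quad (H_\alpha,H_\beta)=-3,\quad (H_\beta,H_\beta)=2.
\]
Its discriminant is odd, so it induces a non-degenerate invariant form on $\g$. Choose dual bases $(y_i)$ and $(y^i)$ of $\g$. The \emph{Casimir tensor} $\Omega=\sum_iy_i\otimes y^i$ is fixed by $G$, so it acts as a $G$-endomorphism on the tensor product of any two $G$-modules.

\begin{Lemma}\label{lem:casimir}
The enveloping algebra of $\g$ contains a $G$-invariant element $c$ with the following properties:
\begin{enumerate}
\item $c$ multiplies every highest weight vector of weight $(a,b)$ by $ab$;
\item $c$ acts on a tensor product of two $G$-modules as $c\otimes1+1\otimes c+\Omega$.
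\end{enumerate}
\end{Lemma}

\begin{proof}
In characteristic $0$, half of the Casimir element of the above form is
\[
\sum_{\gamma>0}d_\gamma^{-1}X_{-\gamma}X_\gamma+\tfrac13\bigl(H_\alpha^2+3H_\alpha H_\beta+3H_\beta^2+5H_\alpha+9H_\beta\bigr).
\]
It is invariant under the adjoint action of the group, and its coproduct is given by the formula in (ii). All denominators are odd, so we may take $c$ to be its reduction modulo $2$. Part (i) follows from $a^2+3ab+3b^2+5a+9b\equiv ab\pmod 2$.
\end{proof}

Thus $c$ acts on each $G$-module $M$ as a $G$-endomorphism, and it commutes with all $G$-homomorphisms. On $L(a,b)$ and on $\nabla(a,b)$ it is the scalar $ab\in\{0,1\}$. Write
\[
M=M_{(0)}\oplus M_{(1)}
\]
for the decomposition into generalized eigenspaces of $c$. The character of $M_{(1)}$ consists of the terms $\chi(a,b)$ of $\ch M$ with $ab$ odd. By Steinberg's tensor product theorem, all $G_1$-composition factors of $M_{(1)}$ are isomorphic to $\St$, and none of those of $M_{(0)}$ is.

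We record five character identities. The first two come from multiplying out weights, and the others from Brauer's formula \cite[II, 5.8]{J1}.
\begin{equation}\label{eq:char}
\begin{aligned}
\ch(L\otimes L)&=2\ch\F+2\ch\g+\ch L(2,0),\\
\ch(L\otimes\g)&=2\ch\F+2\ch L+\ch L(2,0)+\ch\St,\\
\ch(\g\otimes\g)&=\chi(0,2)+\chi(3,0)+\chi(2,0)+\chi(0,1)+\chi(0,0),\\
\ch(L\otimes\St)&=\chi(2,1)+\chi(0,2)+\chi(3,0)+\chi(2,0)+\chi(0,1),\\
\ch(\g\otimes\St)&=\chi(1,2)+\chi(4,0)+\chi(2,1)+\chi(3,0)\\
&\qquad+\chi(2,0)+\chi(1,0)+2\chi(1,1).
\end{aligned}
\end{equation}
Now set
\[
E=L\otimes\St,\qquad P=(\g\otimes\St)_{(0)},\qquad D=(L\otimes P)_{(0)}.
\]
Parts (i) and (ii) of the next lemma are well known \cite[\S3.3]{BNPS2}. We prove them together with (iii).

\begin{Lemma}\label{lem:modules}
The modules $E$, $P$ and $D$ satisfy:
\begin{enumerate}
\item $E=E_{(0)}\cong T(2,1)$ and $E|_{G_1}\cong Q_1(0,1)$;
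\item $\g\otimes\St\cong P\oplus\St^2$, with $P\cong T(1,2)$ and $P|_{G_1}\cong Q_1(1,0)$;
\item $D$ is tilting of highest weight $(2,2)$, and $D|_{G_1}\cong Q_1(0)\oplus Q_1(0,1)^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq:char} we have $(\g\otimes\g)_{(1)}=0$ and $E_{(1)}=0$. Also $(\g\otimes\St)_{(1)}\cong\St^2$, since a simple $G$-module has no self-extensions.

Let $M$ be $L$ or $\g$, and let $\lambda,\mu$ be restricted. The multiplicity of $Q_1(\lambda)$ in the injective $G_1$-module $M\otimes Q_1(\mu)$ is $\dim\Hom_{G_1}(M\otimes L(\lambda),Q_1(\mu))$. This is the number of $G_1$-composition factors $L(\mu)$ in $M\otimes L(\lambda)$. As $\St$ does not occur in $E$, $P$ or $D$, we need only consider $L(\lambda)=\F,L,\g$. Note that $G_1$ acts trivially on $L(2,0)$. The factor $\St$ occurs once in $L\otimes\g$, and not in $L$, $\g$, $L\otimes L$ or $\g\otimes\g$. This gives $E|_{G_1}$ and $P|_{G_1}$. The factor $L$ occurs $1$, $0$ and $2$ times in $L$, $L\otimes L$ and $L\otimes\g$ respectively. This gives $D|_{G_1}$.

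Since $\nabla(1,0)/L\cong\F$, we have $E=(\nabla(1,0)\otimes\St)_{(0)}$. So the self-dual module $E$ has a good filtration, and is tilting. The modules $P$ and $D$ are tilting because they are summands of $\g\otimes\St$ and $\g\otimes E$. The three highest weights are $(2,1)$, $(1,2)$ and $(2,2)$, and $E$ and $P$ are indecomposable already over $G_1$.
\end{proof}

In particular $E$ has simple head $\g$. We fix an epimorphism $\pi\colon E\to\g$. A $G$-homomorphism $\eta$ into $E$ is then surjective if and only if $\pi\eta\neq0$.

\section{A complex of tilting modules}\label{sec:complex}

In this section we construct a monomorphism $E\to D$ and an epimorphism $D\to E$ with composite zero. Let $m\colon L\otimes\g\to L$ and $n\colon\g\otimes\St\to\St$ be the $G$-homomorphisms given by the action of $\g$.

\begin{Lemma}\label{lem:omega}
The Casimir tensor acts as follows:
\begin{enumerate}
\item on $L\otimes\g$ we have $\Omega=c$ and $m\Omega=0$;
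\item on $L\otimes\St$ and on $\g\otimes\St$ we have $\Omega=c+1$;
\item on $\g\otimes\St$ the map $\Omega$ has image $P$, and it is bijective on $P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The element $c$ is $0$ on $L$ and on $\g$, and is $1$ on $\St$. So the formulas for $\Omega$ follow from Lemma~\ref{lem:casimir}(ii), and then $m\Omega=mc=cm=0$. Finally, $c+1$ is invertible on $P$ and zero on $\St^2$.
\end{proof}

The invariance of $\Omega$ says that $\sum_i[y_i,y]\otimes y^i=\sum_iy_i\otimes[y^i,y]$ for $y\in\g$, signs being irrelevant in characteristic $2$. Hence we have two expressions for one $G$-homomorphism $t\colon L\otimes\g\otimes\St\to E$, namely
\begin{equation}\label{eq:t}
t=(m\otimes1)(1\otimes\Omega)=(1\otimes n)(\Omega\otimes1).
\end{equation}

\begin{Lemma}\label{lem:surj}
The map $t$ is surjective.
\end{Lemma}

\begin{proof}
Let $x\in L$ be a highest weight vector, $v\in\St$ a lowest weight vector, and $\gamma=(0,1)$ the highest root. The unipotent group generated by the positive root subgroups fixes $x$, and $v$ generates $\St$ under this group. So the $G$-submodule generated by $x\otimes v$ contains $x\otimes\St$, and is therefore $E$. It follows that $\pi(x\otimes v)$ is non-zero. It has weight $(1,0)-(1,1)=-\gamma$, so we may assume that $\pi(x\otimes v)=X_{-\gamma}$.

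Now $x\otimes X_\gamma$ is a highest weight vector of weight $(1,1)$, so it is fixed by $\Omega=c$. The second expression in \eqref{eq:t} gives
\[
t(x\otimes X_\gamma\otimes v)=x\otimes X_\gamma v=X_\gamma(x\otimes v).
\]
The image of this vector under $\pi$ is $[X_\gamma,X_{-\gamma}]=H_\alpha+2H_\beta\neq0$. Thus $\pi t\neq0$.
\end{proof}

Identify $L$, $\g$ and $\St$ with their duals. The operator $\Omega$ is then its own transpose, so the transpose of $t$ is
\begin{equation}\label{eq:phi}
\phi=(1\otimes\Omega)(m^*\otimes1)=(\Omega\otimes1)(1\otimes n^*)\colon\ E\longrightarrow L\otimes\g\otimes\St.
\end{equation}
Let $\psi\colon L\otimes P\to E$ be the restriction of $m\otimes1$. We also write $\psi$ for its restriction to $D$.

\begin{Proposition}\label{prop:complex}
The image of $\phi$ lies in $D$. In the sequence
\[
E\xrightarrow{\ \phi\ }D\xrightarrow{\ \psi\ }E
\]
the map $\phi$ is injective, the map $\psi$ is surjective, and $\psi\phi=0$.
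\end{Proposition}

\begin{proof}
The first expression in \eqref{eq:phi} and Lemma~\ref{lem:omega}(iii) show that $\im\phi\subseteq L\otimes P$. As $E=E_{(0)}$, we get $\im\phi\subseteq D$. The second expression and Lemma~\ref{lem:omega}(i) give
\[
\psi\phi=(m\Omega\otimes1)(1\otimes n^*)=0.
\]
Since $t$ is surjective, its transpose $\phi$ is injective. By the first expression in \eqref{eq:t} we have $\psi(L\otimes P)=\im t=E$, and taking $(0)$-components gives $\psi(D)=E$.
\end{proof}

\begin{Corollary}\label{cor:structure}
If $N$ is the kernel of an epimorphism $D\to E$ and $V\subseteq N$ is a submodule isomorphic to $E$, then $(N/V)|_{G_1}\cong Q_1(0)$. In particular, the homology of the complex in Proposition~\ref{prop:complex} is a $G$-structure on $Q_1(0)$.
\end{Corollary}

\begin{proof}
Over $G_1$ the module $E\cong Q_1(0,1)$ is projective and injective. Therefore $D|_{G_1}\cong(N/V)|_{G_1}\oplus Q_1(0,1)^2$. Now apply Lemma~\ref{lem:modules}(iii) and the Krull--Schmidt theorem.
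\end{proof}

\section{Epimorphisms from $T(2,2)$ to $T(2,1)$}\label{sec:epi}

We next show that $D$ is $T(2,2)$ and that $\psi$ is essentially its only epimorphism onto $E$. We use two published facts.
\begin{itemize}
\item The restriction of $T(2,2)$ to $G_1$ is not isomorphic to $Q_1(0)$. This is the counterexample of \cite[Theorem 4.1.1]{BNPS2}.
\item If $T(a,b)$ is injective over $G_1$, then $a,b\geq1$ \cite[II, Lemma E.8]{J1}.
\end{itemize}

\begin{Lemma}\label{lem:once}
The module $E\oplus E$ is neither a submodule nor a quotient of $D$. Consequently, if $\eta\colon D\to E$ is an epimorphism, then $\pi\eta$ is a non-zero scalar multiple of $\pi\psi$.
\end{Lemma}

\begin{proof}
By self-duality, if $E\oplus E$ is a submodule or a quotient of $D$, then it is both. Suppose that $U\subseteq D$ and $D/K$ are both isomorphic to $E\oplus E$. Then $K|_{G_1}\cong Q_1(0)$ by Lemma~\ref{lem:modules}. The $G_1$-socles of $K$ and $U$ are $\F$ and $\g^2$, so $K\cap U=0$, and $D=K\oplus U$ by dimensions. Thus $K$ is an indecomposable tilting module of highest weight $(2,2)$, contrary to the first fact above.

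If $\pi\eta$ and $\pi\psi$ were linearly independent, then $(\eta,\psi)\colon D\to E\oplus E$ would map onto the head $\g\oplus\g$, and so would be surjective.
\end{proof}

\begin{Proposition}\label{prop:T22}
The module $D$ is isomorphic to $T(2,2)$.
\end{Proposition}

\begin{proof}
The weight $(2,2)$ has multiplicity one in $D$, so we must exclude summands $T(\lambda)$ with $\lambda<(2,2)$. Such a summand is injective over $G_1$, so $\lambda$ is one of $(1,1)$, $(3,1)$, $(1,2)$, $(2,1)$. The first two are impossible because $D=D_{(0)}$. The third is impossible because $Q_1(1,0)$ is not a summand of $D|_{G_1}$.

Suppose that $E=T(2,1)$ is a summand, with inclusion $\iota$ and projection $\eta$. Then $\pi\eta\iota\neq0$, so $\pi\psi\iota\neq0$ by Lemma~\ref{lem:once}. Hence $\psi\iota$ is an automorphism of $E$. As $\psi\phi=0$, the sum $\iota(E)+\phi(E)$ is direct, which contradicts Lemma~\ref{lem:once}.
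\end{proof}

\begin{Lemma}\label{lem:factor}
Every $G$-homomorphism $D\to E$ is of the form $\psi\theta$ with $\theta\in\End_G(D)$.
\end{Lemma}

\begin{proof}
Let $r\colon\g\to\End(L)$ be the representation on $L$. It is injective, since $\g$ is a simple $G$-module which acts non-trivially on $L$. Under the adjunction
\[
\Hom_G(L\otimes P,L\otimes\St)\cong\Hom_G(P,\End(L)\otimes\St),
\]
the maps $\psi$ and $\Omega\psi$ correspond to the restrictions to $P$ of
\[
u_1(y\otimes v)=r(y)\otimes v,\qquad u_2(y\otimes v)=\sum_i r(y_i)r(y)\otimes y^iv.
\]
We claim that $(u_1,u_2)\colon P\oplus P\to(\End(L)\otimes\St)_{(0)}$ is an isomorphism.

For $A\in\End(L)$ put $s(A)=A+A^*$, where $A^*$ is the transpose with respect to the invariant form on $L$. As $r(y)^*=r(y)$, we have $s(r(y))=0$ and $s(r(y')r(y))=r([y',y])$. Hence
\[
(s\otimes1)u_1=0,\qquad (s\otimes1)u_2=(r\otimes1)\Omega.
\]
Both $u_1$ and $(r\otimes1)\Omega$ are injective on $P$, the latter by Lemma~\ref{lem:omega}(iii). So $(u_1,u_2)$ is injective. By \eqref{eq:char}, the module $\End(L)\otimes\St$ is filtered by two copies of $\g\otimes\St$, two copies of $\St$, and $L(2,0)\otimes\St=L(3,1)$. Its $(0)$-component therefore has dimension $2\dim P$, and the claim follows.

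Every $G$-homomorphism $P\to\End(L)\otimes\St$ lands in the $(0)$-component, so it equals $u_1b_1+u_2b_2$ for some $b_1,b_2\in\End_G(P)$. By Lemma~\ref{lem:omega}(ii) we have $\Omega\psi=(c+1)\psi=\psi(c+1)$. Thus every $G$-homomorphism $L\otimes P\to E$ equals $\psi\theta$, where
\[
\theta=1\otimes b_1+(c+1)(1\otimes b_2).
\]
The lemma follows, since $D$ is a summand of $L\otimes P$ which is stable under $\theta$.
\end{proof}

\begin{Proposition}\label{prop:unique}
Every epimorphism $\eta\colon D\to E$ is of the form $\psi\theta$ for an automorphism $\theta$ of $D$.
\end{Proposition}

\begin{proof}
Write $\eta=\psi\theta$ as in Lemma~\ref{lem:factor}. By Lemma~\ref{lem:once}, $\pi\psi\theta$ is a non-zero multiple of $\pi\psi$, so $\theta$ is not nilpotent. Since $D$ is indecomposable, $\theta$ is an automorphism by Fitting's Lemma.
\end{proof}

\section{The Humphreys--Verma Conjecture}\label{sec:HV}

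We can now deduce the theorem of Donkin and Geranios \cite[Proposition 7.3 and Theorem 7.4]{DG}, together with a uniqueness statement. With Lemma~\ref{lem:modules} it gives the Humphreys--Verma Conjecture for $G_2$ in characteristic $2$, which is the one case in rank $2$ not covered by tilting modules.

\begin{Theorem}
Let $G$ be of type $G_2$ in characteristic $2$.
\begin{enumerate}
\item There is an epimorphism of $G$-modules $T(2,2)\to T(2,1)$, and it is unique up to an automorphism of $T(2,2)$.
\item The kernel $N$ of any such epimorphism has a $G$-submodule $V$ isomorphic to $T(2,1)$.
\item For any such $N$ and $V$, the module $N/V$ is a $G$-structure on $Q_1(0)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We have $E\cong T(2,1)$ by Lemma~\ref{lem:modules} and $D\cong T(2,2)$ by Proposition~\ref{prop:T22}. Part (i) follows from Propositions~\ref{prop:complex} and~\ref{prop:unique}. For (ii), write the epimorphism as $\psi\theta$ with $\theta$ an automorphism, and take $V=\theta^{-1}\phi(E)$. Part (iii) is Corollary~\ref{cor:structure}.
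\end{proof}

\end{document}
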